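\documentclass[a4paper,10pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\val}{val}
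\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Heeg}{Heeg}

\begin{document}

\title{Heegner points on Hijikata--Pizer--Shemanske curves by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Longo, Rotger and de Vera-Piquero on Heegner points of prescribed conductor on Shimura curves attached to Hijikata--Pizer--Shemanske orders. One averaging argument replaces the trace formulas, the tables of optimal embeddings and the case-by-case evaluation of root numbers. It works at every prime, so the restrictions at $2$ and $3$ disappear. We also show that at certain primes the original list of local orders has to be enlarged.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the main theorem of Longo, Rotger and de Vera-Piquero \cite{LRV}, which supplies Heegner points on an explicit Shimura curve whenever the Birch and Swinnerton-Dyer conjecture calls for them.

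An example shows where the difficulty lies. Let $E/\Q$ be an elliptic curve with additive reduction at $p$, let $K$ be an imaginary quadratic field in which $p$ does not split, and let $\chi$ be a ring class character of $K$. The quaternion algebra $B$ in the Gross--Zagier formula is chosen so that the representation of $B_p^\times$ attached to $E$ has a vector on which $K_p^\times$ acts through $\chi^{-1}$. If $\chi$ is unramified at $p$, this vector is fixed by $\cO_{K_p}^\times$ and by some congruence subgroup. It is therefore fixed by the units of a quaternion order containing a maximal quadratic order, which is the kind of order studied by Hijikata, Pizer and Shemanske \cite{HPS}. If $\chi$ is ramified at $p$, the vector is only fixed by the units of a smaller order of $K_p$.

\begin{question}
Can a vector fixed by the units of a non-maximal quadratic order be traded for one fixed by the units of a maximal order in some other quadratic subfield?
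\end{question}

We shall see that it can. One projects the vector to the invariants of each nearby subfield, and finds that the mean of these projections is a positive multiple of the vector itself.

To state the result, let $E/\Q$ have conductor $N$ and let $\chi$ be an anticyclotomic character of $K$ of conductor $c$. Write $R_c$ for the order of conductor $c$ in $K$ and $H_c$ for its ring class field. Suppose that the sign $\varepsilon(E/K,\chi)$ of the functional equation is $-1$. As in \cite{LRV}, we work in the indefinite quaternion algebra $B$, of discriminant $\Delta$, prescribed by the local root numbers. For an order $\cR$ of $B$, let $\Heeg_E(\cR,K,c)\subseteq E(H_c)$ be the set of images of Heegner points of conductor $c$ on $X_\cR$ under surjective homomorphisms $\Jac(X_\cR)\to E$ defined over $\Q$. For each prime $p$ put
\[
n_p=\val_p(N),\qquad
t_p=\begin{cases}
\infty & \text{if $p$ splits in $K$},\\
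2\val_p(c) & \text{if $p$ is inert in $K$},\\
2\val_p(c)+1 & \text{if $p$ ramifies in $K$}.
\end{cases}
\]

Section 1 introduces the local orders $R_\nu(L)$, attached to an integer $\nu\geq1$ and a quadratic extension $L/\Q_p$. Section 2 collects the representation theory we need, and Section 3 contains the averaging argument. In Section 4 we deduce the following.

\begin{ThmA}
Let $E/\Q$ be an elliptic curve of arbitrary conductor $N$, $K$ an imaginary quadratic field and $\chi$ an anticyclotomic character of conductor $c\geq1$ with $\varepsilon(E/K,\chi)=-1$.
\begin{enumerate}
\item There is a Hijikata--Pizer--Shemanske order $\cR$ in $B$ \textup(Definition \ref{def-ord}\textup) for which $\Heeg_E(\cR,K,c)$ is non-empty. Its completion at $p$ is
\begin{enumerate}
\item an Eichler order of level $p^{n_p}$, if $t_p\geq n_p$ and $p\nmid\Delta$;
\item $R_{n_p}(L_p)$, with $L_p$ ramified exactly when $n_p$ is even, if $t_p\geq n_p$ and $p\mid\Delta$;
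\item $R_{n_p}(L_p)$, with $L_p$ ramified exactly when $K_p$ is, if $t_p<n_p$.
\end{enumerate}
One may take any $L_p$ of the stated kind in \textup{(b)}, and $L_p\simeq K_p$ in \textup{(c)}, except possibly when $p=2$, $2^4\mid N$ and $L_2$ is ramified.
\item If $L'(E/K,\chi,1)\neq0$ and $E$ acquires CM over no imaginary quadratic subfield of $H_c$, then $\dim_\C(E(H_c)\otimes\C)^\chi=1$.
\end{enumerate}
\end{ThmA}

Theorem A of \cite{LRV} assumes that $2^3\nmid N$ and $3^4\nmid N$, and in that range the above recipe for $\cR$ is completely explicit. Theorem 4.16 of \cite{LRV} has a weaker hypothesis at $2$ and $3$ (Assumption 4.9 there), which is not needed here either.

The original statement requires one correction. Call $p$ \emph{exceptional} if $p\nmid\Delta$, $p$ ramifies in $K$ and $t_p<n_p$. If no prime is exceptional, then $\cR$ is one of the orders of \cite[Definition 1.3]{LRV}. At an exceptional prime we use the order $R_{n_p}(L_p)$ of $\M_2(\Q_p)$ with $L_p$ ramified, which that definition leaves out. This cannot be avoided: if there is an exceptional prime, then (1) fails for \emph{every} order of $B$ allowed by that definition (Proposition \ref{necessity}). Such primes do occur under the hypotheses of \cite{LRV} (Example \ref{counterexample}). Our references and comments concern the March 2016 version of \cite{LRV}.

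The proof of (1) has three steps. First, a companion matrix settles case (a). Secondly, the local functional equation tells us which congruence subgroup fixes the vector of the opening example. Thirdly, averaging produces the order in cases (b) and (c). The embedding of $R_c$ is then optimal for free, because $\chi$ has conductor exactly $c$. The local results we quote are Casselman's theorem on new vectors, the Godement--Jacquet functional equation, and the Tunnell--Saito theorem, which underlies the choice of $B$ in any approach. We do not use the trace formulas of Hijikata--Pizer--Shemanske and Chen, the classification of optimal embeddings, or any description of supercuspidal representations and their root numbers. As in \cite{LRV}, statement (2) rests on the theorems of Yuan--Zhang--Zhang \cite{YZZ} and Nekov\'a\v r \cite{Nek}.

We end with the closest earlier work. For $p\nmid c$, the orders we use and their relation to the Tunnell--Saito theorem go back to Gross \cite{Gross} and Gross--Prasad \cite{GP}. Cai, Shu and Tian \cite{CST} give test vectors for arbitrary ramification. However, at non-split primes with $0<\val_p(c)<n_p$ their order meets $K_p$ in its maximal order, and their vector is not fixed by its units. Martin \cite{Martin} already replaced the trace computations of Hijikata--Pizer--Shemanske by local representation theory, with partial results when $L$ is ramified. Kohen and Pacetti \cite{KP} construct Heegner points in the presence of exceptional primes $p>3$ by twisting. Lemma \ref{level} is a variant of the known relation between conductors and hereditary orders \cite{Bus}, \cite{BH}, and dual lattices play a similar role for toric periods in the work of Hu and Nelson \cite{HN}. The ingredient we have not seen elsewhere is Lemma \ref{average}.

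\section{Shimura curves}

\subsection{Shimura curves and their Heegner points}\label{curves}

Let $B$ be an indefinite quaternion algebra over $\Q$, possibly split, with an embedding $\iota:K\hookrightarrow B$. A hat denotes tensor product with $\hat\Z$. For a compact open subgroup $U\subseteq\hat B^\times$, let $X_U/\Q$ be the Shimura curve with complex points
\[
\bigl(U\backslash\hat B^\times\times\Hom(\C,\M_2(\R))\bigr)/B^\times,
\]
with cusps added if $B$ is split. We map $X_U$ to its Jacobian by means of a multiple of the Hodge class; this map is defined over $\Q$. For an order $\cR$ we write $X_\cR=X_{\hat\cR^\times}$.

A \emph{Heegner point of conductor $c$} on $X_\cR$ is a point $[g,f]$, where $f:K\hookrightarrow B$ satisfies $f(K)\cap g^{-1}\hat\cR g=f(R_c)$. By Shimura's reciprocity law it is rational over $H_c$. In particular, $[1,\iota]$ is such a point as soon as $\cR\cap K=R_c$.

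\subsection{Choice of quaternion orders}\label{orders}

Let $B_p$ be a quaternion algebra over $\Q_p$, with reduced trace $\trd$ and reduced norm $\nrd$, and put $w=\val_p\circ\nrd$. An element $y$ of an order is a unit of that order if and only if $w(y)=0$. For a $\Z_p$-submodule $\Lambda\subseteq B_p$ put
\[
\Lambda^\#=\{y\in B_p:\trd(y\Lambda)\subseteq\Z_p\}.
\]

Let $F\subseteq B_p$ be a quadratic field and $F^\perp$ its orthogonal complement for the trace form. By a \emph{generator} of $F$ we mean an element $\xi$ with $\cO_F=\Z_p[\xi]$, required to be a uniformizer if $F$ is ramified. Thus $w(\xi)=0$ if $F$ is unramified and $w(\xi)=1$ otherwise. We attach to $F$ an order $\cP_0\supseteq\cO_F$ and a decreasing filtration $(\cP_i)_{i\in\Z}$ of $B_p$.
\begin{itemize}
\item If $B_p$ is a division algebra, $\cP_i=\{y:w(y)\geq i\}$. This does not depend on $F$.
\item If $B_p$ is split, identify it with $\End_{\Q_p}(F)$ and let $\cP_i$ consist of the $y$ with $w(y(z))\geq w(z)+i$ for all $z\in F$. For $F$ unramified, $\cP_0$ is the unique maximal order containing $\cO_F$, and $\cP_i=p^{\lceil i/2\rceil}\cP_0$. For $F$ ramified, $\cP_0$ is the unique Eichler order of level $p$ containing $\cO_F$, and $\cP_i=\xi^i\cP_0$.
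\end{itemize}
The uniqueness holds because the $\cO_F$-stable lattices in $F$ are the fractional ideals.

\begin{lemma}\label{filtration}
\begin{enumerate}
\item $\cP_i\cP_j\subseteq\cP_{i+j}$, $p\cP_i=\cP_{i+2}$, and $w\geq i$ on $\cP_i$.
\item $\cP_i^\#=\cP_{-1-i}$.
\item Every non-zero $y\in F\cup F^\perp$ is invertible, with $y\in\cP_{w(y)}$ and $y^{-1}\in\cP_{-w(y)}$. If $B_p$ is a division algebra, this holds for all $y\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Part (2) restates two standard facts: $\M_2(\Z_p)$ is self-dual, and the dual of an order of reduced discriminant $p$ is the inverse of its radical. Part (3) is clear in a division algebra. In $\End_{\Q_p}(F)$ we have $F^\perp=F\sigma$, where $\sigma$ is the Galois conjugation, of determinant $-1$. So a non-zero $y\in F\cup F^\perp$ satisfies $w(y(z))=w(y)+w(z)$ for all $z\in F$.
\end{proof}

For $i\geq1$ the set $1+\cP_i$ is an open normal subgroup of $\cP_0^\times$. Since $\cP_1=p\cP_0^\#$, elements of $\cP_0$ which are congruent modulo $\cP_1$ have the same reduced trace and norm modulo $p$. For $\nu\geq1$ define the order
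\[
R_\nu(F)=\cO_F+\cP_{\nu-1}.
\]
By the Skolem--Noether theorem, its conjugacy class in $B_p$ depends only on $\nu$ and the isomorphism class of $F$. In the division algebra it is the order of \cite{HPS}. In $\M_2(\Q_p)$, for $F$ unramified and $\nu\geq 2$, it is the non-split Cartan order of level $p^{\lfloor\nu/2\rfloor}$.

\begin{defn}\label{def-ord}
An order $\cR$ of $B$ is a \emph{Hijikata--Pizer--Shemanske order} if each of its completions is an Eichler order or an order $R_\nu(L)$. We call $\cR$ \emph{strict} if its completions at the primes where $B$ splits are all Eichler or non-split Cartan orders.
\end{defn}

The strict orders are those of \cite[Definition 1.3]{LRV}.

\section{Local representations and the Jacquet--Langlands correspondence}

From now on $E$, $K$ and $\chi$ are as in Theorem A. Let $\pi_{E,p}$ be the representation of $\GL_2(\Q_p)$ attached to $E$; it has trivial central character and conductor $p^{n_p}$. Let $\chi_p$ be the character of $K_p^\times/\Q_p^\times$ attached to $\chi$, and $\eta_p$ the character of $\Q_p^\times$ attached to $K_p$.

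\subsection{Modular parametrizations}\label{param}

\begin{thm}[Tunnell \cite{Tun}, Saito \cite{Saito}]\label{TS}
There is exactly one quaternion algebra $B_p\supseteq K_p$ over $\Q_p$ such that $\pi_{E,p}$ has a Jacquet--Langlands transfer $\pi_p$ to $B_p^\times$ carrying a non-zero linear form $\ell$ with
\[
\ell(\pi_p(a)v)=\chi_p(a)^{-1}\ell(v)\qquad(a\in K_p^\times,\ v\in\pi_p).
\]
It is split if and only if $\varepsilon(1/2,\pi_{E,p},\chi_p)=\eta_p(-1)$.
\end{thm}

Root numbers are normalized as in \cite{YZZ}. The last equality fails at the real place, so $\varepsilon(E/K,\chi)=-1$ means that it fails at an even number of primes. Hence the $B_p$ are the completions of an indefinite quaternion algebra $B$, of discriminant $\Delta$ say, and we fix an embedding $\iota:K\hookrightarrow B$. By \cite[\S3.2]{YZZ}, the representation
\[
\Pi=\varinjlim_U\Hom_\Q(\Jac(X_U),E)\otimes\Q
\]
of $\hat B^\times$ satisfies $\Pi\otimes\C\simeq\bigotimes'_p\pi_p$ and $\Pi^U=\Hom_\Q(\Jac(X_U),E)\otimes\Q$. Thus $E$ is a quotient of $\Jac(X_\cR)$ over $\Q$ if and only if each $\pi_p$ has a non-zero vector fixed by $\cR_p^\times$.

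\subsection{Conductors and congruence subgroups}

Fix a prime $p$ and write $\pi=\pi_p$, $n=n_p$. We use the following classical facts.
\begin{itemize}
\item If $B_p$ is split, the units of an Eichler order of level $p^\nu$ fix a non-zero vector of $\pi$ if and only if $\nu\geq n$ \cite{Cas}.
\item If $n=0$, then $B_p$ is split. If $n=1$, the transfer of $\pi_{E,p}$ to the division algebra is $\mu\circ\nrd$, with $\mu$ unramified and $\mu^2=1$. If $n\geq2$, then $L(s,\pi)=1$, since the central character is trivial \cite{JL}.
\item Let $\psi$ be an additive character of $\Q_p$ with kernel $\Z_p$. For a Schwartz function $\Phi$ on $B_p$ and a matrix coefficient $f$ of $\pi$, put $\check f(g)=f(g^{-1})$ and
\[
\hat\Phi(y)=\int_{B_p}\Phi(z)\psi(\trd(yz))\,dz,\qquad
Z(\Phi,f,s)=\int_{B_p^\times}\Phi(g)f(g)|\nrd g|^{s+1/2}\,d^\times g.
\]
The second integral converges for $\mathrm{Re}(s)\gg0$ to a rational function of $p^{-s}$. For $n\geq2$ the local functional equation (\cite[Theorem 3.3]{GJ}, \cite[\S\S13--15]{JL}) reads
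\begin{equation}\label{FE}
Z(\hat\Phi,\check f,1-s)=C\,p^{-ns}Z(\Phi,f,s),
\end{equation}
with a constant $C\neq0$.
\end{itemize}

\begin{lemma}\label{level}
Suppose $n\geq2$, and let $(\cP_i)$ be the filtration attached to a quadratic field $F\subseteq B_p$.
\begin{enumerate}
\item If $n\geq3$, no non-zero vector of $\pi$ is fixed by $1+\cP_{n-2}$.
\item The group $1+\cP_{n-1}$ fixes every vector fixed by $1+(F\cap\cP_{n-1})$. If $B_p$ is a division algebra, it fixes every vector.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi$ is supported in $\cP_0^\times$, then $Z(\Phi,f,s)$ is the constant $\int\Phi f$. Comparing the coefficients of $p^{-ns}$ in \eqref{FE}, we find for such $\Phi$ that
\begin{equation}\label{vanishing}
\hat\Phi=0\text{ on }\{y:w(y)=-n\}\quad\Longrightarrow\quad\pi(\Phi)=0.
\end{equation}
For a lattice $\Lambda\subseteq\cP_1$ closed under multiplication, let $\Phi_\Lambda$ be the characteristic function of the group $1+\Lambda$ divided by its volume. (We take $d^\times g=dg$ on $\cP_0^\times$.) Then $\pi(\Phi_\Lambda)$ is the projector onto the vectors fixed by $1+\Lambda$, and $\hat\Phi_\Lambda(y)=\psi(\trd y)\mathbf 1_{\Lambda^\#}(y)$. Since $w>-n$ on $\cP_{n-2}^\#=\cP_{1-n}$, part (1) follows from \eqref{vanishing}.

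Let $v$ be a vector as in (2), and choose $r\geq n-1$ such that $1+\cP_r$ fixes $v$. Put $\Lambda=\cP_r$ in the division case and $\Lambda=(F\cap\cP_{n-1})+\cP_r$ in the split case. Then $1+\Lambda$ fixes $v$, and $\Lambda^\#\supseteq\cP_{n-1}^\#=\cP_{-n}$. We claim that $w(y)<-n$ for all $y\in\Lambda^\#\setminus\cP_{-n}$. In the division case this is the definition of $\cP_{-n}$. In the split case
\[
\Lambda^\#\subseteq(F\cap\cP_{n-1})^\#=F^\perp+\cP_{-n},
\]
so $y=j+z$ with $j\in F^\perp\setminus\cP_{-n}$ and $z\in\cP_{-n}$. Lemma \ref{filtration}(3) gives $w(j)<-n$ and then $j^{-1}z\in\cP_1$, whence $w(y)=w(j)<-n$. By the claim, \eqref{vanishing} applies to $\Phi_\Lambda-\Phi_{\cP_{n-1}}$. Therefore $\pi(\Phi_{\cP_{n-1}})v=\pi(\Phi_\Lambda)v=v$.
\end{proof}

\section{Local optimal embeddings}

We keep $p$, $\pi$ and $n$ as above, and put $m=\val_p(c)$ and $t=t_p$. Let $\omega$ be a generator of $K_p$ if this is a field, and $\omega=(1,0)$ if $K_p=\Q_p\times\Q_p$. With $\theta=p^m\omega$ we have
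\[
R_c\otimes\Z_p=\Z_p[\theta],\qquad w(\theta)=t.
\]
Call an order $R$ of $B_p$ \emph{suitable} if $R\cap K_p=\Z_p[\theta]$ and $R^\times$ fixes a non-zero vector of $\pi$. We must find a suitable order of the type given in Theorem A.

\subsection{Eichler case}

\begin{lemma}\label{eichler}
If $p\nmid\Delta$ and $t\geq n$, there is a suitable Eichler order of level $p^n$.
\end{lemma}

\begin{proof}
Since $\theta$ is not a scalar, we can identify $B_p$ with $\M_2(\Q_p)$ so that
\[
\theta=\begin{pmatrix}0&1\\-\nrd\theta&\trd\theta\end{pmatrix}.
\]
As $w(\theta)\geq n$, this matrix lies in the standard Eichler order $R$ of level $p^n$. The first row of $\alpha+\beta\theta$ is $(\alpha,\beta)$, so $R\cap K_p=\Z_p[\theta]$. The new vector is fixed by $R^\times$.
\end{proof}

\subsection{Averaging}

In all other cases $K_p$ is a field. Let $(\cP_i)$ be its filtration, and let $\ell$ be the linear form of Theorem \ref{TS}.

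\begin{lemma}\label{average}
Suppose $n\geq2$. Let $\xi\in\cP_0$, and let $k\geq0$ be an integer with $2k<n$. Let $v$ be a vector fixed by $1+\cP_{n-1}$ and by $\Z_p[p^k\xi]^\times$, with $\ell(v)\neq0$. Then, for some $x\in\xi+\cP_{n-2k}$, the units of the order $\Z_p[x]+\cP_{n-1}$ fix a vector $v_x$ with $\ell(v_x)\neq0$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $(\alpha,\beta)\in\Z_p^2$ with $\alpha+\beta\xi\in\cP_0^\times$. Every $x\in\xi+\cP_{n-2k}$ is congruent to $\xi$ modulo $\cP_1$, so $\Z_p[x]^\times=\{\alpha+\beta x:(\alpha,\beta)\in S\}$. The measure $d\alpha\,d\beta$ gives a Haar measure on this group, which therefore fixes
\[
v_x=\int_S\pi(\alpha+\beta x)v\,d\alpha\,d\beta .
\]
The group $1+\cP_{n-1}$ also fixes $v_x$, being normal in $\cP_0^\times$. Hence $v_x$ is fixed by $\Z_p[x]^\times(1+\cP_{n-1})$, the unit group of $\Z_p[x]+\cP_{n-1}$.

We compute the mean of $v_x$ over $x=\xi+z$, $z\in\cP_{n-2k}$. Fix $(\alpha,\beta)\in S$ and put $u=\alpha+\beta\xi$, so that $\alpha+\beta x=u(1+\beta u^{-1}z)$. The map $z\mapsto u^{-1}z$ preserves $\cP_{n-2k}$ and its Haar measure. So the mean of $\pi(\alpha+\beta x)v$ is $\pi(u)v'$, where $v'$ is the average of $v$ over the group $1+\beta\cP_{n-2k}$.
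\begin{itemize}
\item If $p^k\mid\beta$, then $\beta\cP_{n-2k}\subseteq\cP_n$ and $u\in\Z_p[p^k\xi]^\times$. Hence $\pi(u)v'=v$.
\item If $p^k\nmid\beta$, then $k\geq1$, $n\geq3$ and $\beta\cP_{n-2k}\supseteq\cP_{n-2}$. Hence $v'=0$ by Lemma \ref{level}(1).
\end{itemize}
The mean of $v_x$ is thus $\vol\{(\alpha,\beta)\in S:p^k\mid\beta\}\cdot v$. This volume is positive, since the set is open and contains $(1,0)$. It follows that $\ell(v_x)\neq0$ for some $x$.
\end{proof}

\begin{prop}\label{local}
If $p\mid\Delta$ or $t<n$, there is a suitable order $R_n(L)$, with $L$ as described in Theorem A.
\end{prop}

\begin{proof}
It is enough to find such an order $R$ which contains $\theta$ and whose units fix a vector outside the kernel of $\ell$. Indeed, $R\cap K_p$ is then an order containing $\Z_p[\theta]$ on whose units $\chi_p$ is trivial. It equals $\Z_p[\theta]$ because $c$ is the conductor of $\chi$.

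Suppose $n=1$. If $t<n$, then $K_p$ is unramified and $m=0$. So $\chi_p$ and $\mu\circ\nrd$ are both trivial on $K_p^\times=\Q_p^\times\cO_{K_p}^\times$, and $p\mid\Delta$ by Theorem \ref{TS}. Thus $p\mid\Delta$ and $\pi=\mu\circ\nrd$ in any case, and we take the maximal order, which equals $R_1(L)$ for every $L$.

Suppose $n\geq2$, and choose $v$ with $\ell(v)\neq0$. Averaging over $\Z_p[\theta]^\times$ does not change $\ell(v)$, so we may assume that this group fixes $v$. We choose a quadratic field $F\subseteq B_p$, a generator $\xi$ of $F$ and an integer $k$ with $w(p^k\xi)<n$ as follows.
\begin{itemize}
\item If $t<n$, take $(F,\xi,k)=(K_p,\omega,m)$. Since $K_p\cap\cP_{n-1}\subseteq\theta\cO_{K_p}\subseteq\Z_p[\theta]$, Lemma \ref{level}(2) shows that $1+\cP_{n-1}$ fixes $v$.
\item If $t\geq n$, then $B_p$ is a division algebra. Take any $F$ which is ramified exactly when $n$ is even, and $k=\lfloor(n-1)/2\rfloor$, so that $w(p^k\xi)=n-1$. Then $\Z_p[p^k\xi]^\times$ lies in $\Z_p^\times(1+\cP_{n-1})$, which acts trivially by Lemma \ref{level}(2).
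\end{itemize}
In both cases Lemma \ref{average} applies and gives an order $R=\Z_p[x]+\cP_{n-1}$ with the required vector. This order contains $\theta$, because $\theta\in p^mx+\cP_n$ in the first case and $\theta\in\cP_n$ in the second.

It remains to identify $R$. As $n-2k>w(\xi)$, we have $x\in\xi(1+\cP_1)$. So $\trd x\equiv\trd\xi\pmod p$ and $\nrd x\in(1+p\Z_p)\nrd\xi$. The characteristic polynomial of $x$ is therefore irreducible modulo $p$ if $F$ is unramified, and Eisenstein if $F$ is ramified. Hence $L=\Q_p[x]$ is a field with the same ramification index as $F$, and $\cO_L=\Z_p[x]\subseteq\cP_0$. By the uniqueness noted in \S\ref{orders}, the filtration of $L$ is $(\cP_i)$, so $R=R_n(L)$.

If $F$ is unramified, then $L\simeq F$. If $F$ is ramified and $p$ is odd, then $L\simeq\Q_p(\sqrt{-\nrd x})\simeq F$. If $k=0$, then $x\in\xi+\cP_n$ and $R=R_n(F)$. In the only case left, $p=2$, $F$ is ramified and $n>2k+1\geq3$.
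\end{proof}

\section{Applications}

\subsection{Gross--Zagier formula and Euler systems}

Let $P=[1,\iota]\in\varprojlim_UX_U(K^{\mathrm{ab}})$, and for $\varphi\in\Pi$ put
\[
P_\chi(\varphi)=\int_{\Gal(K^{\mathrm{ab}}/K)}\varphi(P)^\sigma\otimes\chi(\sigma)\,d\sigma\ \in\ E(K^{\mathrm{ab}})\otimes\C .
\]
By the reciprocity law, $P_\chi(a\varphi)=P_\chi(\varphi)$ for $a\in\hat R_c^\times$. We need the following two results, the first being a consequence of the Gross--Zagier formula for our choice of $B$.

\begin{thm}[Yuan--Zhang--Zhang {\cite[\S1.3]{YZZ}}]\label{GZ}
If $L'(E/K,\chi,1)\neq0$, then $P_\chi(\varphi)\neq0$ for some $\varphi\in\Pi$.
\end{thm}

\begin{thm}[Nekov\'a\v r {\cite[Theorem 3.2]{Nek}}]\label{nekovar}
Let $\mathcal S$ be an order of $B$ and let $Q\in\Heeg_E(\mathcal S,K,c)$. Suppose that $\sum_{\sigma\in\Gal(H_c/K)}Q^\sigma\otimes\chi(\sigma)\neq0$ in $E(H_c)\otimes\C$, and that $E$ acquires CM over no imaginary quadratic subfield of $H_c$. Then $\dim_\C(E(H_c)\otimes\C)^\chi=1$.
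\end{thm}

The eigenspaces for $\chi$ and $\chi^{-1}$ are complex conjugate, so it does not matter which of them appears in the conclusion.

\subsection{Proof of Theorem A}

Fix a maximal order of $B$ containing $\cO_K$. For $p\nmid Nc$ let $\cR_p$ be its completion, which is suitable. For $p\mid Nc$ let $\cR_p$ be the suitable order given by Lemma \ref{eichler} or Proposition \ref{local}. Then $\cR=B\cap\prod_p\cR_p$ is an order with the completions listed in the theorem. It satisfies $\cR\cap K=R_c$, so $[1,\iota]\in X_\cR(H_c)$ is a Heegner point of conductor $c$. By \S\ref{param} there is a surjection $\Jac(X_\cR)\to E$ over $\Q$. This proves (1).

For (2), take $\varphi$ as in Theorem \ref{GZ}. Averaging over $\hat R_c^\times$ does not change $P_\chi(\varphi)$, so we may assume that this group fixes $\varphi$. The stabilizer of $\varphi$ is open, so it contains $\hat{\mathcal S}^\times$, where $\mathcal S=R_c+M\cR$ for a sufficiently divisible integer $M$. Since $\mathcal S\cap K=R_c$, a non-zero multiple of $\varphi$ sends $P$ to a point of $\Heeg_E(\mathcal S,K,c)$, and Theorem \ref{nekovar} applies to that point. \qed

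\begin{remark}
When $L'(E/K,\chi,1)\neq0$, the proof gives a Heegner point of conductor $c$ and infinite order coming from the cover $X_{\mathcal S}$ of $X_\cR$. Neither Theorem A nor its counterpart in \cite{LRV} asserts that the points coming from $X_\cR$ itself have infinite order.
\end{remark}

\subsection{Final remarks}

If no prime is exceptional, the order $\cR$ of Theorem A is strict. Otherwise no strict order can take its place.

\begin{prop}\label{necessity}
Suppose that $p$ ramifies in $K$ and $t_p<n_p$. Then $\Heeg_E(\cR,K,c)$ is empty for every strict order $\cR$ in an indefinite quaternion algebra split at $p$.
\end{prop}

\begin{proof}
If not, some Eichler or non-split Cartan order $R\subseteq\M_2(\Q_p)$ contains $\theta$, and $R^\times$ fixes a non-zero vector of $\pi_{E,p}$. Note that $w(\theta)=t$ is odd and less than $n$.

Suppose that $R$ is an Eichler order of level $p^\nu$. Then $\nu\geq n$. As $\theta$ is triangular modulo $p^\nu$, we have $w(\theta-\alpha)\geq\nu$ for some $\alpha\in\Z_p$. But $w$ is a valuation on $K_p$ which is even on $\Q_p^\times$, so $w(\theta-\alpha)\leq t<n$, a contradiction.

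Suppose that $R=\cO_L+p^\nu\cP_0$, with $L$ unramified, $(\cP_i)$ its filtration and $\nu\geq1$. Lemma \ref{level}(1), whose proof applies to $\pi_{E,p}$, gives $2\nu\geq n-1\geq t$, hence $2\nu>t$. Any element of $R$ lies in $p^\nu\cP_0$ or in $L^\times(1+p\cP_0)$. So $w(\theta)$ is at least $2\nu$ or even, again a contradiction.
\end{proof}

\begin{example}\label{counterexample}
Let $K=\Q(\sqrt{-11})$ and $\chi=1$. Let $E$ be the twist by $K$ of an elliptic curve $E_0$ of conductor $14$, so that $N=2\cdot7\cdot11^2$. Both $2$ and $7$ are inert in $K$, so $\varepsilon(E/K)=\varepsilon(E_0/K)=-1$, and the hypotheses of \cite[Theorem A]{LRV} hold. The representation $\pi_{E,11}$ is a principal series, so every quaternion algebra whose Shimura curves parametrize $E$ is split at $11$. As $t_{11}=1<2=n_{11}$, the set $\Heeg_E(\cR,K,1)$ is empty for every strict order in every indefinite quaternion algebra. The case at hand ($p$ ramified in $K$, $n_p$ even, $p\nmid c$) is absent from the list in the proof of \cite[Lemma 4.11]{LRV}. Theorem A uses instead $\Delta=14$ and the order which is maximal away from $11$ and has
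\[
\cR_{11}\simeq R_2(K_{11})\simeq\left\{\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\M_2(\Z_{11}):\ \gamma\equiv0,\ \alpha\equiv\delta\pmod{11}\right\}.
\]
\end{example}

Finally, no bound on $n_p$ was used above. So let $A/\Q$ be the abelian variety attached to any newform in $S_2(\Gamma_0(N))$ whose Rankin $L$-series with $\chi$ has sign $-1$. The description of $\Pi$ in \S\ref{param} holds for $A$, with scalars extended to $\C$ from the field of coefficients \cite[\S3.2]{YZZ}, and the proof of Theorem A(1) goes through unchanged. This proves \cite[Conjecture 4.22]{LRV}, with the level subgroup coming from a global order.

\end{document}
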